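\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pst}{\varphi_p^*}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\title[Optimal estimates for ratios of commuting generators]{Optimal $L^p$ and endpoint estimates for powers of ratios of commuting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_1,\ldots,L_d$ be strongly commuting generators of symmetric contraction semigroups. Wr\'obel proved that $L_r^{\sigma}(L_1+\cdots+L_d)^{-\sigma}$ is bounded on $L^p$ with a constant depending only on $p$ and $\sigma$. We show that the best constant has order $\max(p,p')^{\max(1,\sigma/2)}$, and that for $\sigma\le 1$ it equals Choi's martingale constant. We also find the endpoint at $p=1$. A dimension free weak type $(1,1)$ bound holds if and only if $\sigma\le1$. For $\sigma>1$ it is replaced by a weak type $L\log^{(\sigma-1)/2}L$ bound, whose exponent is optimal. The semigroups are not assumed to be positive.
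\end{abstract}
\maketitle

\section{Introduction}

In \cite{Wr} Wr\'obel showed that the dimension free bounds discovered by Stein \cite{Stein} hold for single Riesz transforms on very general product spaces. His argument rests on one inequality, \cite[Theorem 3.1]{Wr}. If $L_1,\ldots,L_d$ are strongly commuting generators of symmetric contraction semigroups, then
\begin{equation}\label{eq:Wr}
\|L_r^{\sigma}(L_1+\cdots+L_d)^{-\sigma}\|_{L^p\to L^p}\le K_{p,\sigma},\qquad 1<p<\infty,\quad \sigma>0,
\end{equation}
with $K_{p,\sigma}$ independent of $d$ and of the operators. Riesz transforms of order $j$ correspond to $\sigma=j/2$. The proof combines the joint functional calculus of Albrecht, Franks and McIntosh \cite{AFM} with a theorem of Carbonaro and Dragi\v{c}evi\'c \cite{CD}. It does not identify the size of the constant, and it gives no information at $p=1$.

More is known for $\sigma=1$, when the operator in \eqref{eq:Wr} is an abstract second order Riesz transform. Building on work of Geiss, Montgomery-Smith and Saksman \cite{GMS}, Ba\~nuelos and Os\k{e}kowski \cite{BO} proved that partial sums of squares of the Euclidean Riesz transforms have norm $c_p$, the constant of Choi \cite{Choi}. Bounds with this constant were obtained on Lie groups by Ba\~nuelos and Baudoin \cite{BB}, and on discrete and semi-discrete groups by Domelevo and Petermichl \cite{DP} and by Arcozzi, Domelevo and Petermichl \cite{ADP}.

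Dimension free endpoint estimates are recent. Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem to prove a weak type $(1,1)$ bound for the Euclidean Riesz vector. Chen, Jiang, Li and Li \cite{CJLL} gave an abstract version of their decomposition and treated complete manifolds. Ouhabaz \cite{Ouh} treated elliptic and magnetic Schr\"odinger operators. The work closest to ours is \cite[Section 5.1]{BS}, which treats the weak type $(1,1)$ of $T(T+S)^{-1}$ for commuting sub-Markovian generators. This is the case $\sigma=1$ for positive semigroups.

The purpose of this paper is to give the optimal form of \eqref{eq:Wr} for every $\sigma>0$. From now on $K_{p,\sigma}$ is the best constant, and $p^*=\max(p,p')$. In Theorem \ref{thm:main} we prove that, with an absolute constant $C$,
\begin{equation*}
(p^*/16)^{\max(1,\sigma/2)}\le K_{p,\sigma}\le (Cp^*)^{\max(1,\sigma/2)},
\end{equation*}
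and that $K_{p,\sigma}=c_p$ for $\sigma\le1$. We also prove that the weak type $(1,1)$ version of \eqref{eq:Wr} is true exactly for $\sigma\le1$, and that $L\log^{(\sigma-1)/2}L$ is the correct substitute for $\sigma>1$. Thus the weak type $(1,1)$ is lost after $\sigma=1$, while linear growth in $p^*$ persists up to $\sigma=2$. The first threshold parallels the fact that Gaussian Riesz transforms are of weak type $(1,1)$ only up to order two \cite{GMST}.

The bound $K_{p,1}\le c_p$ is an adaptation of the martingale method of the papers cited above. The rest needs two further tools. The first is Proposition \ref{pro:square}, which shows that the \emph{square} of $T(T+S)^{-1}$ still has norm $O(p^*)$. Its proof is a heat flow argument, as in \cite{CD}, in which a second time derivative is controlled by the entropy. The second is Proposition \ref{pro:weak}. Weak type $(1,1)$ bounds cannot in general be averaged, but those for the operators $T((1+\eta)T+S)^{-1}$ can. The reason is that the corresponding obstacle problems can be made to share one obstacle.

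We do not find the exact value of $K_{p,\sigma}$ for $\sigma>1$, and we do not consider vectors of Riesz transforms.

In Section \ref{sec:main} we state the theorem and deduce its upper bounds from three propositions. These are proved in Sections \ref{sec:strong} and \ref{sec:weak}. Section \ref{sec:ex} contains the lower bounds.

\section{Preliminaries}\label{sec:pre}

Let $(X,\nu)$ be a $\sigma$-finite measure space. Functions are complex-valued, $\|\cdot\|_p$ is the norm of $L^p=L^p(X,\nu)$, and $\|\cdot\|_{p\to p}$ is the operator norm. The letter $C$ denotes absolute constants, and $C_\sigma$ denotes positive constants depending only on $\sigma$.

By a \emph{system} we mean non-negative self-adjoint operators $L_1,\ldots,L_d$ on $L^2$ whose spectral projections commute and which satisfy
\begin{equation*}\tag{CTR}\label{CTR}
\|e^{-tL_r}f\|_p\le\|f\|_p,\qquad t>0,\quad 1\le p\le\infty,\quad f\in L^p\cap L^2.
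\end{equation*}
Let $M_r$ be the joint spectral multiplier with symbol $\la_r/(\la_1+\cdots+\la_d)$, taken to be $0$ at the origin. Then $M_r^\sigma$ is the operator in \eqref{eq:Wr}. We define $K_{p,\sigma}$ as the supremum of $\|M_r^\sigma\|_{p\to p}$ over all systems.

As in \cite{Wr}, the operators $T=L_r$ and $S=\sum_{s\ne r}L_s$ form a system of two operators. We call such a system a \emph{pair} and write
$$M=T(T+S)^{-1},\qquad 0\le M\le I.$$
It therefore suffices to study pairs.

We shall often pass to the limit in the following way. If uniformly bounded symbols converge pointwise, then the operators converge strongly on $L^2$. Their values on a given function converge almost everywhere along a subsequence, so Fatou's lemma preserves all the inequalities considered below.

In \cite{Wr} it is also assumed that each $L_r$ is injective. This makes no difference, because the symbol of $M$ for the pair $(T+\ve^2,S+\ve)$ tends to that for $(T,S)$ as $\ve\to0^+$. Splitting $S+\ve$ into $d-1$ equal parts, we see that $K_{p,\sigma}$ is the best constant in \cite[Theorem 3.1]{Wr} for each fixed $d\ge2$.

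\emph{Choi's constant} $c_p$ is the least constant such that
\begin{equation}\label{eq:Choi}
\Big\|\sum_{n=0}^N\theta_nd_n\Big\|_p\le c_p\Big\|\sum_{n=0}^Nd_n\Big\|_p
\end{equation}
for all real martingale difference sequences $(d_n)$ and all numbers $\theta_n\in\{0,1\}$. A real operator on $L^p$ has the same norm as its complexification, so \eqref{eq:Choi} holds for complex martingales too. Choi \cite{Choi} showed that $c_p=\frac p2+\frac12\log\frac{1+e^{-2}}2+O(1/p)$ as $p\to\infty$. We use only the definition and the bounds
\begin{equation}\label{eq:cp}
p^*/4\le\max(1,p^*/2-1)\le c_p\le p^*/2.
\end{equation}
They follow from Burkholder's theorem \cite{Bur} that the best constant for $\theta_n\in\{-1,1\}$ is $p^*-1$.

Next we pass to bounded generators. Given a pair and $h>0$, put
\begin{equation}\label{eq:PQ}
P=e^{-hT},\qquad Q=e^{-h^2}e^{-hS}.
\end{equation}
These are commuting self-adjoint operators with $\|P\|_{p\to p}\le1$ and $\|Q\|_{p\to p}<1$ for $1\le p\le\infty$. The symbols of
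\begin{equation}\label{eq:approx}
(I-P)(2I-P-Q)^{-1}\qquad\text{and}\qquad (I-P^2)(I-P^2Q^2)^{-1}
\end{equation}
take values in $[0,1]$. As $h\to0^+$, both converge everywhere to the symbol of $M$.

The following lemma replaces $P$ and $Q$ by Markov kernels. Arguments of this kind appear in \cite{CD} and \cite{Haase}.

\begin{lem}\label{lem:model}
Let $P,Q$ be as in \eqref{eq:PQ} and let $f\in L^2$. There exist a closed subspace $\mH_0\ni f$ of $L^2$ invariant under $P$ and $Q$, a $\sigma$-finite measure space $\tilde X$ with two symmetric Markov kernels $\tilde P,\tilde Q$, and a linear map $\iota\colon\mH_0\to L^2(\tilde X)$, such that $|\iota u|$ and $|u|$ have the same distribution, $\tilde P\iota=\iota P$ and $\tilde Q\iota=\iota Q$.
\end{lem}

\begin{proof}
Partition $X$ into sets $X_n$ of finite measure. Adding countably many sets at a time, we find a countable algebra $\mathcal A$ containing every $X_n$, such that $f$ and all the functions $P\one_{E\cap X_n}$, $Q\one_{E\cap X_n}$, $E\in\mathcal A$, are measurable for the $\sigma$-algebra $\mathcal F$ generated by $\mathcal A$. Let $\mH_0=L^2(\mathcal F)$. Coding a point by its index $n$ and by the sets of $\mathcal A$ containing it, we may assume that $X=\mathbb N\times\{0,1\}^{\mathbb N}$, that $\nu$ is a Radon measure and that $\mH_0=L^2$.

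For compact open sets $E,E'$ put $m(E\times E')=\langle P\one_{E'},\one_E\rangle$. This set function is finitely additive. For finite partitions $(E_i)$ of $E$ and $(E'_j)$ of $E'$ we have
$$\sum_{i,j}|m(E_i\times E'_j)|\le\sum_j\|P\one_{E'_j}\|_1\le\nu(E').$$
By compactness, $m$ extends to a complex Radon measure on $X\times X$. The measure $|m|$ is symmetric and its marginals are at most $\nu$. Polar decomposition and disintegration give
$$Pu(x)=\int \omega(x,y)u(y)\,k(x,dy),$$
where $k(x,X)\le1$, the measure $\nu(dx)k(x,dy)$ is symmetric, $|\omega|=1$ and $\omega(y,x)=\overline{\omega(x,y)}$.

Let $\tilde X=X\times\mathbb T$, where the unit circle $\mathbb T$ carries normalized Haar measure. Put $\iota u(x,\zeta)=\zeta u(x)$ and
$$\tilde PF(x,\zeta)=\int F(y,\zeta\omega(x,y))\,k(x,dy)+(1-k(x,X))\int_{\mathbb T}F(x,\zeta')\,d\zeta'.$$
This is a symmetric Markov kernel and $\tilde P\iota=\iota P$. Define $\tilde Q$ in the same way.
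\end{proof}

Consequently, when estimating the operators \eqref{eq:approx} on a given $f$, we may assume the following.
\begin{equation*}\tag{MAR}\label{MAR}
\parbox{0.8\textwidth}{$P$ and $Q$ are symmetric Markov kernels, and $f$ lies in a closed invariant subspace $\mH\subset L^2$ on which $P$ and $Q$ commute and $Q$ has norm less than $1$.}
\end{equation*}
The inverses in \eqref{eq:approx} are then taken on $\mH$. The kernels need not commute outside $\mH$.

\section{The main theorem and its consequences}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\sigma>0$, $1<p<\infty$ and $\gamma=\max(0,(\sigma-1)/2)$.
\begin{enumerate}[\rm (i)]
\item If $\sigma\le1$, then $K_{p,\sigma}=c_p$.
\item For every $\sigma$,
$$(p^*/16)^{\max(1,\sigma/2)}\le K_{p,\sigma}\le (Cp^*)^{\max(1,\sigma/2)}.$$
\item For every system, $r=1,\ldots,d$, $f\in L^2$ and $\la>0$,
\begin{equation}\label{eq:end}
\nu\{|M_r^\sigma f|>\la\}\le C_\sigma\int_X\frac{|f|}{\la}\log^{\gamma}\Big(e+\frac{|f|}{\la}\Big)\,d\nu .
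\end{equation}
In particular, for $\sigma\le1$ the operator $M_r^\sigma$ is of weak type $(1,1)$ with a constant independent of $d$.
\item If $\sigma>1$, there is a pair of injective operators for which \eqref{eq:end} fails, with any constant, when $\gamma$ is replaced by a smaller non-negative exponent.
\end{enumerate}
\end{thm}

The upper bounds follow from three propositions about an arbitrary pair.

\begin{pro}\label{pro:first}
For $1<p<\infty$ we have $\|M\|_{p\to p}\le c_p$.
\end{pro}

\begin{pro}\label{pro:square}
For $f\in L^1\cap L^\infty$,
\begin{equation}\label{eq:mod}
\int_X\min(|M^2f|,|M^2f|^2)\,d\nu\le C\int_X|f|\log(1+|f|)\,d\nu.
\end{equation}
Consequently, $\|M^2\|_{p\to p}\le Cp^*$ for $1<p<\infty$.
\end{pro}

For $\eta\ge0$ put
$$G_\eta=M(I+\eta M)^{-1}=T((1+\eta)T+S)^{-1}.$$
We write $\|\rho\|$ for the total variation of a measure $\rho$.

\begin{pro}\label{pro:weak}
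Let $0<\delta\le1$ and $H_\eta=(1+\eta)^{1-\delta}G_\eta$. Let $\rho_1,\ldots,\rho_n$ be complex Borel measures on $[0,\infty)$ and let $f_1,\ldots,f_n\in L^1\cap L^2$. Then
$$\nu\Big\{\Big|\sum_{j}\int H_\eta f_j\,d\rho_j(\eta)\Big|>\la\Big\}\le\frac6{\delta\la}\sum_j\|\rho_j\|\,\|f_j\|_1,\qquad\la>0.$$
\end{pro}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main} {\rm(i)} and {\rm(ii)}]
By Euler's beta integral and the spectral theorem,
\begin{equation}\label{eq:beta}
M^\sigma=\frac1{B(\sigma,k-\sigma)}\int_0^\infty\eta^{k-\sigma-1}G_\eta^k\,d\eta,\qquad 0<\sigma<k.
\end{equation}
The operator $(1+\eta)G_\eta$ is the operator $M$ of the pair $((1+\eta)T,S)$. Hence $\|G_\eta^k\|_{p\to p}\le(1+\eta)^{-k}K_{p,k}$, and \eqref{eq:beta} gives $K_{p,\sigma}\le K_{p,k}$. By Propositions \ref{pro:first} and \ref{pro:square}, $K_{p,\sigma}\le c_p$ for $\sigma\le1$ and $K_{p,\sigma}\le Cp^*$ for $\sigma\le2$.

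Write $K=K_{p,2}$. For $\eta<\xi$ we have $(\xi-\eta)G_\eta G_\xi=G_\eta-G_\xi=\int_\eta^\xi G_t^2\,dt$. Therefore
\begin{equation}\label{eq:GG}
\|G_\eta G_\xi\|_{p\to p}\le K,\qquad \eta,\xi\ge0.
\end{equation}
Since $M^2G_\eta^2=\eta^{-2}(G_0-G_\eta)^2$, it follows that
$$\|M^2G_\eta^2\|_{p\to p}\le\min(K^2,4K\eta^{-2}).$$
Let $0<\theta<2$. Apply \eqref{eq:beta} to $M^\theta$ with $k=2$, multiply by $M^2$, and split the integral at $\eta=2K^{-1/2}$. This gives
$$\|M^{2+\theta}\|_{p\to p}\le\frac{2^{3-\theta}K^{1+\theta/2}}{\theta(2-\theta)B(\theta,2-\theta)}\le 8K^{1+\theta/2},$$
because the denominator equals $\Gamma(1+\theta)\Gamma(3-\theta)\ge\Gamma(2)^2=1$. Factoring out further powers of $M^2$, we get $K_{p,\sigma}\le8K^{\sigma/2}$ for all $\sigma\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(iii)}]
By scaling and truncation we may assume that $\la=1$ and $f\in L^1\cap L^\infty$. For $\sigma=1$ apply Proposition \ref{pro:weak} to the point mass at $0$. For $\sigma<1$ take $\delta=\sigma/2$. By \eqref{eq:beta} with $k=1$ we have $M^\sigma=\int H_\eta\,d\rho(\eta)$, where $d\rho$ is a multiple of $\eta^{-\sigma}(1+\eta)^{\sigma/2-1}d\eta$. This measure is finite, so Proposition \ref{pro:weak} applies again.

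Let $\sigma>1$, and put $p_j=1+2^{-j}$ for $j\ge0$. We claim that
\begin{equation}\label{eq:split}
M^\sigma=\int G_\eta\,d\rho_j(\eta)+MB_j,\qquad \|\rho_j\|+\|B_j\|_{p_j\to p_j}\le C_\sigma2^{j\gamma},
\end{equation}
with $B_j$ bounded on $L^2$. If $\sigma\ge3$, take $\rho_j=0$ and $B_j=M^{\sigma-1}$, and use the upper bound in (ii). If $1<\sigma<3$, a change of variable in the scalar integral shows that
$$M^\sigma=b_\sigma\int_0^\infty\eta^{2-\sigma}G_0G_\eta G_{2\eta}\,d\eta$$
for some constant $b_\sigma>0$. Split this integral at $\ve=2^{-j/2}$. The part $\eta<\ve$ equals $MB_j$, where $B_j=b_\sigma\int_0^\ve\eta^{2-\sigma}G_\eta G_{2\eta}\,d\eta$. By \eqref{eq:GG} and Proposition \ref{pro:square},
$$\|B_j\|_{p_j\to p_j}\le C_\sigma2^j\ve^{3-\sigma}=C_\sigma2^{j\gamma}.$$
For $\eta>\ve$ use the identity $2\eta^2G_0G_\eta G_{2\eta}=G_0-2G_\eta+G_{2\eta}$. It yields a measure $\rho_j$ with $\|\rho_j\|\le 2b_\sigma\int_\ve^\infty\eta^{-\sigma}d\eta\le C_\sigma2^{j\gamma}$. This proves \eqref{eq:split}.

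Write $f$ as a finite sum $\sum_j f_j$, where $f_0$ is the restriction of $f$ to $\{|f|\le e\}$ and $f_j$, $j\ge1$, is its restriction to $\{e^{2^{j-1}}<|f|\le e^{2^j}\}$. Put $m_j=2^{j\gamma}\|f_j\|_1$. Then
$$\sum_jm_j\le C_\sigma\int|f|\log^\gamma(e+|f|)\,d\nu.$$
Let $u_j=B_jf_j$. Since $|f_j|^{p_j}\le e|f_j|$ and $2^{j\gamma(p_j-1)}\le C_\sigma$, we have $\|u_j\|_{p_j}^{p_j}\le C_\sigma m_j$.

Put $\tau_j=e^{-2^j}$, so that $\tau_j^{1-p_j}=e$. Split $u_j=u_j'+u_j''$, where $u'_j$ is the restriction of $u_j$ to $\{|u_j|>\tau_j\}$. Then
$$\|u_j'\|_1\le C_\sigma m_j,\qquad\|u_j''\|_2^2\le C_\sigma\tau_jm_j.$$
By the Cauchy--Schwarz inequality, $\|\sum_ju_j''\|_2^2\le C_\sigma\sum_jm_j$. Finally,
$$M^\sigma f=\Big(\sum_j\int G_\eta f_j\,d\rho_j(\eta)+G_0\sum_ju_j'\Big)+M\sum_ju_j''.$$
Apply Proposition \ref{pro:weak} with $\delta=1$ to the term in parentheses, and Chebyshev's inequality in $L^2$ to the last term. We obtain $\nu\{|M^\sigma f|>1\}\le C_\sigma\sum_jm_j$.
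\end{proof}

We record what the theorem gives for Riesz transforms. Suppose that $X=X_1\times\cdots\times X_d$ and that $L_r$ acts in the $r$-th variable. Let $R=\delta_r^jL_r^{-j/2}$ be a Riesz transform of order $j$ on $X_r$, bounded on $L^2(X_r)$ and on $L^p(X_r)$. Following \cite[Corollary 3.3]{Wr}, the transform $\delta_r^j(L_1+\cdots+L_d)^{-j/2}$ is understood as $RM_r^{j/2}$, with $R$ acting in the $r$-th variable.

\begin{cor}
In this situation
$$\|\delta_r^j(L_1+\cdots+L_d)^{-j/2}\|_{p\to p}\le K_{p,j/2}\,\|R\|_{L^p(X_r)\to L^p(X_r)}.$$
Here $K_{p,j/2}=c_p\le p^*/2$ for $j=1,2$, and $K_{p,j/2}\le(Cp^*)^{\max(1,j/4)}$ for all $j$.
\end{cor}

\begin{proof}
By Fubini's theorem, $R$ has the same norm on $L^p(X)$ as on $L^p(X_r)$. Now apply Theorem \ref{thm:main} and \eqref{eq:cp}.
\end{proof}

\section{Strong type estimates for the first two powers}\label{sec:strong}

In this section $f\in L^1\cap L^\infty$. By Section \ref{sec:pre}, it suffices to estimate either of the operators \eqref{eq:approx} under the assumption \eqref{MAR}.

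\begin{proof}[Proof of Proposition \ref{pro:first}]
Let $g\in L^2\cap L^{p'}$. Consider a Markov chain $\xi_0,\ldots,\xi_{2N}$ whose $n$-th step has kernel $P_n=P$ for even $n$ and $P_n=Q$ for odd $n$. Let $\mathbb E$ denote expectation for the chain started at $x$, integrated with respect to $d\nu(x)$. Each $\xi_n$ then has distribution $\nu$.

Put $f_n=P_{n+1}\cdots P_{2N}f$ and $g_n=P_{n+1}\cdots P_{2N}g$. The sequences $f_n(\xi_n)$ and $g_n(\xi_n)$ are martingales. Call their differences $d_n$ and $e_n$. For $n\ge1$,
$$\mathbb E\,d_n\overline{e_n}=\langle f_n,g_n\rangle-\langle f_{n-1},g_{n-1}\rangle=\langle(I-P_n^2)f_n,g_n\rangle.$$
For $n=2N-2k$ this equals $\langle(I-P^2)(PQ)^{2k}f,g\rangle$, since $P$ and $Q$ commute on $\mH$. Orthogonality of martingale differences gives
$$\sum_{k=0}^{N-1}\langle(I-P^2)(PQ)^{2k}f,g\rangle=\mathbb E\Big[(d_2+d_4+\cdots+d_{2N})\,\overline{g(\xi_{2N})}\Big].$$
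Apply \eqref{eq:Choi} for each starting point, and then H\"older's inequality. The right side is at most $c_p\|f\|_p\|g\|_{p'}$ in modulus. As $N\to\infty$, the left side tends to $\langle(I-P^2)(I-P^2Q^2)^{-1}f,g\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:square}]
We take $T=I-P$, $A=2I-P-Q$ and $M=TA^{-1}$ on $\mH$. The operator $A$ is bounded on every $L^p$, and $e^{-tA}$ is a symmetric Markov semigroup.

On $X\times X$ consider the symmetric measure $J=\frac12\nu(dx)(P+Q)(x,dy)$. For a function $u$ on $X$ put
$$\nabla u=u(y)-u(x),\quad\hat u=u(x)+u(y),\quad\Gamma(u)(x)=\int|\nabla u|^2\,(P+Q)(x,dy).$$
For $u,u'\in L^2$ we have
\begin{equation}\label{eq:form}
\langle Au,u'\rangle=\int\nabla u\,\overline{\nabla u'}\,dJ,\qquad|\langle Tu,u'\rangle|\le\int|\nabla u||\nabla u'|\,dJ.
\end{equation}
Also $2\nabla(wa)=\hat w\nabla a+\hat a\nabla w$. For real $w$ this gives
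\begin{equation}\label{eq:prod}
2\Real\big(\nabla(wa)\overline{\nabla a}\big)=\hat w|\nabla a|^2+\nabla w\,\nabla|a|^2.
\end{equation}

Fix $g\in L^2$ with $|g|\le1$, and set
$$f_t=e^{-tA}f,\qquad g_t=e^{-tA}g,\qquad w_t=e^{-tA}(1+|f|),\qquad v_t=Tf_t.$$
Because $f\in\mH$, we have $v_t=e^{-tA}Tf$. The functions $f_t$, $g_t$, $v_t$ and $w_t-1$ are smooth in $t$ with values in $L^2\cap L^\infty$, and $w_t\ge1$. This justifies the differentiations below. Let $\mN=\int|f|\log(1+|f|)\,d\nu$. We shall prove that
\begin{equation}\label{eq:bil}
|\langle M^2f,g\rangle|\le C\mN+\tfrac12\|g\|_2^2.
\end{equation}

\emph{Step 1: first derivatives.} Let $u_t=e^{-tA}u$ with $u\in L^2\cap L^\infty$, and put $b=u_t/w_t$. By \eqref{eq:form} and \eqref{eq:prod},
\begin{equation}\label{eq:diss}
-\frac d{dt}\int\frac{|u_t|^2}{w_t}\,d\nu=2\Real\langle Au_t,b\rangle-\langle Aw_t,|b|^2\rangle=\int\hat w_t|\nabla b|^2\,dJ.
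\end{equation}
Define
$$F(t)=\int\frac{|\nabla w_t|^2}{\hat w_t}\,dJ,\qquad F_1(t)=\int\frac{|\nabla f_t|^2}{\hat w_t}\,dJ.$$
The logarithmic mean is at most the arithmetic mean, so
$$-\frac d{dt}\int(w_t\log w_t-w_t+1)\,d\nu=\int\nabla w_t\,\nabla\log w_t\,dJ\ge2F(t).$$
The integral on the left is non-negative, and at $t=0$ it is at most $\mN$.

Next let $b=f_t/w_t$, so that $|b|\le1$. Then $|\nabla f_t|\le\frac12\hat w_t|\nabla b|+|\nabla w_t|$, and hence $F_1(t)\le\frac12\int\hat w_t|\nabla b|^2dJ+2F(t)$. Use \eqref{eq:diss} with $u=f$ and the inequality $|f|^2/(1+|f|)\le|f|\log(1+|f|)$. Altogether,
\begin{equation}\label{eq:fisher}
\int_0^\infty F\,dt\le\tfrac12\mN,\qquad\int_0^\infty F_1\,dt\le\tfrac32\mN.
\end{equation}

\emph{Step 2: the time derivative.} Put $a_t=v_t/w_t$, $z_t=|v_t|^2/w_t$ and $V(t)=\int z_t\,d\nu$. By \eqref{eq:diss}, $-V'(t)=\int\hat w_t|\nabla a_t|^2dJ$. On the other hand, \eqref{eq:form} gives
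$$V(t)=\langle Tf_t,a_t\rangle\le F_1(t)^{1/2}(-V'(t))^{1/2}.$$
The function $V$ decays exponentially, since $A$ is bounded below on $\mH$ by a positive constant. Thus $\int_0^\infty t^2(-V')\,dt=2\int_0^\infty tV\,dt<\infty$. Multiply the last display by $t$, integrate, and use the Cauchy--Schwarz inequality and \eqref{eq:fisher}. We get
\begin{equation}\label{eq:V}
\int_0^\infty tV\,dt\le3\mN,\qquad\int_0^\infty t^2(-V')\,dt\le6\mN.
\end{equation}

\emph{Step 3: the test function with weight $w$.} Put $D(s,t)=\int\hat w_s|\nabla g_t|^2dJ$, and let $1\le\kappa\le2$. By \eqref{eq:prod},
$$-\frac d{ds}\int w_s|g_{\kappa s}|^2d\nu=\kappa D(s,\kappa s)+(1+\kappa)\int\nabla w_s\,\nabla|g_{\kappa s}|^2\,dJ.$$
Since $\big|\nabla|g_t|^2\big|\le2|\nabla g_t|$, the last term is at most $\kappa\big(\frac12D(s,\kappa s)+8F(s)\big)$ in modulus. Integrate in $s$, and use \eqref{eq:fisher} together with $|f||g|^2\le|g|^2+2|f|\log(1+|f|)$. This gives
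\begin{equation}\label{eq:D}
\int_0^\infty D(s,\kappa s)\,ds\le2\int(1+|f|)|g|^2d\nu+8\mN\le4\|g\|_2^2+12\mN.
\end{equation}

\emph{Step 4: the test function with weight $z$.} For $s\le\tau$ put
$$Y(s,\tau)=\int\hat z_s|\nabla g_{\tau-s}|^2dJ=\langle z_s,\Gamma(g_{\tau-s})\rangle.$$
Let $s_0\le s$. The Cauchy--Schwarz inequality for the kernel of $e^{-(s-s_0)A}$ shows that $z_s\le e^{-(s-s_0)A}z_{s_0}$. Moreover, $\Gamma(u)=2\Real(\bar uAu)-A|u|^2$, so
$$\frac d{ds}\,e^{-(s-s_0)A}|g_{\tau-s}|^2=e^{-(s-s_0)A}\Gamma(g_{\tau-s}).$$
As $|g|\le1$, we conclude that
\begin{equation}\label{eq:Y}
\int_{s_0}^\tau Y(s,\tau)\,ds\le\big\langle z_{s_0},\,e^{-(\tau-s_0)A}|g|^2-|g_{\tau-s_0}|^2\big\rangle\le V(s_0).
\end{equation}

\emph{Step 5: proof of \eqref{eq:bil}.} We have the pointwise bound
$$|\nabla v_s|\le\hat w_s|\nabla a_s|+(2\hat z_s/\hat w_s)^{1/2}|\nabla w_s|.$$
Indeed, by symmetry we may assume that $w_s(x)\ge w_s(y)$. Then $\nabla v_s=w_s(y)\nabla a_s+a_s(x)\nabla w_s$ and $|a_s(x)|^2=z_s(x)/w_s(x)\le2\hat z_s/\hat w_s$.

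For $s\le\tau$ we have $\langle T^2f_\tau,g\rangle=\langle Tv_s,g_{\tau-s}\rangle$. Hence \eqref{eq:form} gives
$$|\langle T^2f_\tau,g\rangle|\le(-V'(s))^{1/2}D(s,\tau-s)^{1/2}+(2F(s))^{1/2}Y(s,\tau)^{1/2}.$$
Average this over $\tau/3\le s\le\tau/2$, and insert the result in $M^2f=\int_0^\infty\tau T^2f_\tau\,d\tau$. With all double integrals taken over $\{(s,\tau):2s\le\tau\le3s\}$, we get
\begin{align*}
\tfrac16|\langle M^2f,g\rangle|\le{}&\Big(\iint s(-V'(s))\Big)^{1/2}\Big(\iint\frac{D(s,\tau-s)}s\Big)^{1/2}\\
&+\Big(\iint\frac{2F(s)}s\Big)^{1/2}\Big(\iint sY(s,\tau)\Big)^{1/2}.
\end{align*}
The first integral is at most $6\mN$, by \eqref{eq:V}. The second is at most $4\|g\|_2^2+12\mN$, by \eqref{eq:D} and the substitution $\tau=(1+\kappa)s$. The third is at most $\mN$, by \eqref{eq:fisher}. By \eqref{eq:Y} and \eqref{eq:V}, the fourth is at most $\int_0^\infty\frac\tau2V(\tau/3)\,d\tau\le14\mN$. This proves \eqref{eq:bil}.

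\emph{Step 6: conclusion.} Put $u=M^2f$ and choose $g=u/\max(1,|u|)$. Then
$$\|g\|_2^2\le\langle u,g\rangle=\int\min(|u|,|u|^2)\,d\nu<\infty,$$
so \eqref{eq:bil} implies \eqref{eq:mod}.

Let $1<p<2$. Apply \eqref{eq:mod} to $f/\la$ and integrate against $\la^{p-1}d\la$. We obtain
$$\|u\|_p^p\int_0^\infty\frac{\min(s,s^2)}{s^{p+1}}\,ds\le C\|f\|_p^p\int_0^\infty\frac{\log(1+s)}{s^p}\,ds.$$
The integral on the left equals $\frac1{p-1}+\frac1{2-p}$. The one on the right equals $\frac1{p-1}\int_0^\infty\frac{s^{1-p}}{1+s}ds$, which is at most $\frac1{p-1}\big(\frac1{p-1}+\frac1{2-p}\big)$. Hence $\|M^2\|_{p\to p}\le C/(p-1)$. The case $p>2$ follows by duality, and $p=2$ is clear.
\end{proof}

\section{Weak type estimates for averages}\label{sec:weak}

In this section $P,Q$ are the operators \eqref{eq:PQ} on the original space. We take $T=I-P$, $S=I-Q$ and $A_\eta=(1+\eta)T+S$, so that $G_\eta=TA_\eta^{-1}$. By Section \ref{sec:pre}, it suffices to prove Proposition \ref{pro:weak} in this case.

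The next lemma is a version of the obstacle decomposition of \cite{OSS}, \cite{CJLL} and \cite{BS}. We need it without positivity and with a variable obstacle.

\begin{lem}\label{lem:obst}
Let $\eta\ge0$ and $h\in L^1\cap L^2$, and let $\ell$ be a non-negative bounded measurable function. There are $u,\mu\in L^1\cap L^2$ such that $h=A_\eta u+\mu$, $|\mu|\le\ell$, and $|\mu|=\ell$ on $\Omega=\{u\ne0\}$. Moreover,
$$\|\mu\|_1\le\|h\|_1,\qquad(1+\eta)\int_{\Omega^c}|Tu|\,d\nu\le\|h\|_1.$$
\end{lem}

\begin{proof}
Write $A_\eta=\kappa I-W$, where $\kappa=2+\eta$ and $W=(1+\eta)P+Q$. The norm of $W$ on $L^1$ and on $L^2$ is less than $\kappa$. For each $x$, the map $\Theta_x(\zeta)=(|\zeta|-\ell(x))_+\sgn\zeta$ is $1$-Lipschitz on $\mathbb C$ and vanishes at $0$. Banach's fixed point theorem therefore gives $u\in L^1\cap L^2$ with
$$\kappa u(x)=\Theta_x\big(h(x)+Wu(x)\big).$$
The function $\mu=h+Wu-\kappa u$ satisfies $h=A_\eta u+\mu$ and $|\mu|\le\ell$. On $\Omega$ it equals $\ell\sgn u$.

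Since $P$ is a contraction on $L^1$,
$$\int_{\Omega^c}|Tu|=\int_{\Omega^c}|Pu|\le\int_\Omega(|u|-|Pu|)\le\Real\int_\Omega Tu\;\overline{\sgn u}.$$
The same holds for $S$. Adding these inequalities, we get
$$(1+\eta)\int_{\Omega^c}|Tu|+\int_{\Omega^c}|Su|\le\Real\int_\Omega(h-\mu)\,\overline{\sgn u}\le\int_\Omega|h|-\int_\Omega|\mu|.$$
This gives the second estimate of the lemma. The first follows from it as well, because $|\mu|\le|h|+(1+\eta)|Tu|+|Su|$ on $\Omega^c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:weak}]
The map $\eta\mapsto H_\eta$ is bounded and continuous in the operator norm of $L^2$. Hence we may approximate each $\rho_j$ by finitely supported measures of no larger variation. It thus suffices to estimate a finite sum $\sum_jH_{\eta_j}h_j$ in terms of $m=\sum_j\|h_j\|_1$.

Put $\ell=\delta\la/2$. Apply Lemma \ref{lem:obst} successively for $j=1,2,\ldots$ to $\eta_j$ and $h_j$, with the obstacle
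$$\ell_j=\ell-\sum_{i<j}|\mu_i|.$$
By induction $\ell_j\ge0$, and we obtain $u_j$, $\mu_j$ and $\Omega_j$. The function $\mu^*=\sum_j|\mu_j|$ satisfies $\mu^*\le\ell$ and $\|\mu^*\|_1\le m$. It equals $\ell$ on $\Omega=\bigcup_j\Omega_j$. Therefore
$$\nu(\Omega)\le m/\ell,\qquad\|\mu^*\|_2^2\le\ell m.$$
Now
$$\sum_jH_{\eta_j}h_j=\sum_j(1+\eta_j)^{1-\delta}Tu_j+\sum_jH_{\eta_j}\mu_j,$$
and the first sum on the right has norm at most $m$ in $L^1(\Omega^c)$.

To estimate the second sum, note that
$$H_\eta'=(1-\delta)(1+\eta)^{-\delta}G_\eta-(1+\eta)^{1-\delta}G_\eta^2.$$
Since $0\le G_\eta\le(1+\eta)^{-1}I$, we have $\|H'_\eta\|_{2\to2}\le(1+\eta)^{-1-\delta}$, and $H_\eta\to0$ as $\eta\to\infty$. Consequently,
$$\Big\|\sum_jH_{\eta_j}\mu_j\Big\|_2=\Big\|\int_0^\infty H_\eta'\Big(\sum_{j:\,\eta_j\le\eta}\mu_j\Big)\,d\eta\Big\|_2\le\frac{\|\mu^*\|_2}\delta.$$
Chebyshev's inequality now yields
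$$\nu\Big\{\Big|\sum_jH_{\eta_j}h_j\Big|>\la\Big\}\le\frac m\ell+\frac{2m}\la+\frac{4\ell m}{\delta^2\la^2}\le\frac{6m}{\delta\la}.\qedhere$$
\end{proof}

\section{Examples showing optimality}\label{sec:ex}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main} {\rm(i)} and {\rm(ii)}]
We first show that $K_{p,\sigma}\ge c_p$ for every $\sigma$. Take $d_n$ and $\theta_n$ as in \eqref{eq:Choi}. Let $E_0,\ldots,E_N=I$ be the conditional expectations of the filtration, and put $E_{-1}=0$. If $0=t_{-1}<t_0<\cdots<t_N$, then
$$T=\sum_{n=0}^Nt_n(E_n-E_{n-1})=\sum_{n=0}^N(t_n-t_{n-1})(I-E_{n-1})$$
satisfies \eqref{CTR}, because each $I-E_{n-1}$ does. Define $S$ in the same way from a sequence $s_n$. Choose $t_n=\Lambda^{2n+\theta_n}$ and $s_n=\Lambda^{2n+1-\theta_n}$ with $\Lambda>1$. As $\Lambda\to\infty$,
$$M^\sigma\sum_nd_n=\sum_n\Big(\frac{t_n}{t_n+s_n}\Big)^\sigma d_n\longrightarrow\sum_n\theta_nd_n.$$
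Thus $K_{p,\sigma}\ge c_p$. This completes the proof of (i) and, by \eqref{eq:cp}, of (ii) for $\sigma\le2$.

Next let $X=\mathbb R^2$, $d\nu=e^{x_1+x_2}dx$ and $s>0$, and take
$$T=-\partial_1^2-\partial_1,\qquad S=s(-\partial_2^2-\partial_2).$$
These operators generate commuting symmetric Markov semigroups. The map $U_pf=e^{(x_1+x_2)/p}f$ is an isometry of $L^p(\nu)$ onto $L^p(dx)$. Conjugation by $U_2$ turns $-\partial_r^2-\partial_r$ into $-\partial_r^2+1/4$.

Put $\beta=1/p-1/2$ and $z(\xi)=(\xi+i\beta)^2+1/4$. Shifting the contours in the Fourier inversion formula shows that, on $C_c^\infty$, the operator $U_pM^\sigma U_p^{-1}$ is the Fourier multiplier with symbol
$$\big(1+s\,z(\xi_2)/z(\xi_1)\big)^{-\sigma}.$$
The shift is allowed because $\Real(\zeta^2+1/4)\ge1/(pp')$ for $|\operatorname{Im}\zeta|\le|\beta|$. Hence the symbol is holomorphic and of at most polynomial growth throughout.

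The $L^p$ norm of a Fourier multiplier is at least the supremum of its symbol. At $\xi=\pm(pp')^{-1/2}$ the function $z$ takes the two values $(pp')^{-1/2}e^{\pm i\pst}$, where $\pst=\arcsin|2/p-1|$. Therefore
\begin{equation}\label{eq:spec}
K_{p,\sigma}\ge\sup_{s>0}|1+se^{2i\pst}|^{-\sigma}\ge(2\cos\pst)^{-\sigma}=(pp'/16)^{\sigma/2}.
\end{equation}
Since $pp'\ge p^*$, this proves (ii) for $\sigma>2$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:spec} gives the exact exponential rate in $\sigma$. By \cite[Proposition 3.2]{Wr}, for $\pst<\varphi<\pi/2$, injective $T,S$ and $m$ bounded and holomorphic on $\{|\arg z_1|,|\arg z_2|<\varphi\}$, we have $\|m(T,S)\|_{p\to p}\le C(p,\varphi)\sup|m|$. Take $m=(1+z_2/z_1)^{-\sigma}$, let $\sigma\to\infty$, and then let $\varphi\to\pst$. It follows that $\lim_{\sigma\to\infty}K_{p,\sigma}^{1/\sigma}$ equals $1$ if $\pst\le\pi/4$, and $1/\sin2\pst$ otherwise.
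\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(iv)}]
On $\{0,\ldots,N\}$ let $\pi(i)$ be the probability measure proportional to $4^i$. Then $\pi(N)\ge3/4$ and $\pi(0)\ge4^{-N-1}$. The operator
$$\mL u(i)=4\big(u(i)-u(i+1)\big)\one_{\{i<N\}}+\big(u(i)-u(i-1)\big)\one_{\{i>0\}}$$
generates an irreducible Markov semigroup, symmetric on $L^2(\pi)$.

The non-zero eigenvalues $\la_1,\ldots,\la_N$ of $\mL$ lie in $[1,9]$. Indeed, the differences $u(i+1)-u(i)$ of a non-constant eigenvector form an eigenvector of the tridiagonal matrix with constant diagonals $-1,5,-4$. That matrix is similar to the one with diagonals $-2,5,-2$.

Let $f_0=\one_{\{0\}}/\pi(0)$ and $\phi(t)=(e^{-t\mL}f_0)(N)$. The corner cofactor of the tridiagonal matrix $z+\mL$ does not depend on $z$, and $\phi(t)\to1$ as $t\to\infty$. Hence Cramer's rule gives
$$\int_0^\infty e^{-zt}\phi(t)\,dt=\frac1z\prod_{k=1}^N\frac{\la_k}{z+\la_k},\qquad z>0.$$
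So $\phi$ is the distribution function of a sum $\tau$ of independent exponential variables with rates $\la_k$; compare \cite{KM}. In particular, $\tau$ has mean at least $N/9$ and variance at most $N$.

On $\{0,\ldots,N\}^2$ with $\nu=\pi\otimes\pi$, consider the pair $T=\mL\otimes I$, $S=sI\otimes\mL$, where $s>0$. Denote its operator $M$ by $M_{(s)}$. Let $f=f_0\otimes f_0$, so that $\|f\|_1=1$ and $\|f\|_\infty\le16^{N+1}$. Put
$$k_\sigma(s)=(M_{(s)}^\sigma f)(N,N).$$
Since $M_{(s)}=\int_0^\infty Te^{-t(T+S)}dt$, we have
$$k_1(s)=-\int_0^\infty\phi'(t)\phi(st)\,dt=-\mathbb P(\tau'\le s\tau),$$
where $\tau'$ is an independent copy of $\tau$. By Chebyshev's inequality, for $0<\ve<1$,
\begin{equation}\label{eq:step}
|k_1(s)|\le\frac C{\ve^2N}\quad(s\le1-\ve),\qquad|k_1(1+\ve)|\ge1-\frac C{\ve^2N}.
\end{equation}

For $\sigma>1$ and $x\ge0$ we have $(1+x)^{-1}=(\sigma-1)\int_0^1(1-t)^{\sigma-2}(1+tx)^{-\sigma}dt$. By the spectral theorem,
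\begin{equation}\label{eq:frac}
\Phi(s):=s^{\sigma-1}k_1(s)=(\sigma-1)\int_0^s(s-t)^{\sigma-2}k_\sigma(t)\,dt.
\end{equation}
Fix an integer $n>\sigma-1$, and for $0<\ve<1/(2n)$ let
$$\Delta=\sum_{i=0}^n(-1)^i\binom ni\Phi\big(1+(1-2i)\ve\big).$$
The $n$-th difference of the function $t^{\sigma-2}\one_{\{t>0\}}$ is integrable on $\mathbb R$. It is locally integrable because $\sigma>1$, and it is $O(t^{\sigma-2-n})$ at infinity. Thus \eqref{eq:frac} and scaling give
$$|\Delta|\le C_\sigma\,\ve^{\sigma-1}\sup_{0<t<2}|k_\sigma(t)|.$$
On the other hand, take $\ve=\Lambda N^{-1/2}$, where $\Lambda$ is a large constant depending only on $\sigma$, and let $N$ be large. Then \eqref{eq:step} shows that the term $i=0$ dominates and $|\Delta|\ge1/2$. Hence, for some $s\in(0,2)$,
$$|(M_{(s)}^\sigma f)(N,N)|>\la:=N^\gamma/C_\sigma.$$

By continuity this inequality survives the replacement of $(T,S)$ by the injective pair $(T+\epsilon^2,S+\epsilon)$, for small $\epsilon>0$. The point $(N,N)$ has measure at least $9/16$. However, if $0\le\gamma'<\gamma$, then
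$$\int\frac{|f|}\la\log^{\gamma'}\Big(e+\frac{|f|}\la\Big)\,d\nu\le C_\sigma N^{\gamma'-\gamma}\longrightarrow0\qquad(N\to\infty).$$
The direct sum of these pairs over all large $N$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} D. Albrecht, E. Franks, A. McIntosh, \textit{Holomorphic functional calculi and sums of commuting operators}, Bull. Aust. Math. Soc. 58 (1998), 291--305.

\bibitem{ADP} N. Arcozzi, K. Domelevo, S. Petermichl, \textit{Second order Riesz transforms on multiply-connected Lie groups and processes with jumps}, arXiv:1507.04940.

\bibitem{BB} R. Ba\~nuelos, F. Baudoin, \textit{Martingale transforms and their projection operators on manifolds}, arXiv:1109.5751.

\bibitem{BO} R. Ba\~nuelos, A. Os\k{e}kowski, \textit{Martingales and sharp bounds for Fourier multipliers}, Ann. Acad. Sci. Fenn. Math. 37 (2012), 251--263.

\bibitem{BS} \textit{The Br\'ezis--Strauss decomposition and its applications}, preprint (2026), arXiv:2612.06870.

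\bibitem{Bur} D. L. Burkholder, \textit{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

\bibitem{CD} A. Carbonaro, O. Dragi\v{c}evi\'c, \textit{Functional calculus for generators of symmetric contraction semigroups}, Duke Math. J. 166 (2017), 937--974.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \textit{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, preprint (2026), arXiv:2609.23503.

\bibitem{Choi} K. P. Choi, \textit{A sharp inequality for martingale transforms and the unconditional basis constant of a monotone basis in $L^p(0,1)$}, Trans. Amer. Math. Soc. 330 (1992), 509--529.

\bibitem{DP} K. Domelevo, S. Petermichl, \textit{Sharp $L^p$ estimates for discrete second order Riesz transforms}, Adv. Math. 262 (2014), 932--952.

\bibitem{GMST} J. Garc\'ia-Cuerva, G. Mauceri, P. Sj\"ogren, J. L. Torrea, \textit{Higher-order Riesz operators for the Ornstein--Uhlenbeck semigroup}, Potential Anal. 10 (1999), 379--407.

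\bibitem{GMS} S. Geiss, S. Montgomery-Smith, E. Saksman, \textit{On singular integral and martingale transforms}, Trans. Amer. Math. Soc. 362 (2010), 553--575.

\bibitem{Haase} M. Haase, \textit{Form inequalities for symmetric contraction semigroups}, arXiv:1503.02895.

\bibitem{KM} S. Karlin, J. McGregor, \textit{Coincidence properties of birth and death processes}, Pacific J. Math. 9 (1959), 1109--1140.

\bibitem{Ouh} E. M. Ouhabaz, \textit{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, preprint (2026), arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \textit{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, preprint (2026), arXiv:2608.18068.

\bibitem{Stein} E. M. Stein, \textit{Some results in harmonic analysis in $\mathbb R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. 9 (1983), 71--73.

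\bibitem{Wr} B. Wr\'obel, \textit{Dimension free $L^p$ estimates for Riesz transforms via an $H^\infty$ joint functional calculus}, arXiv:1404.6921.

\end{thebibliography}
\end{document}
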